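# Random Noise and the Density of Cusps in Unstable Front Propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a flame front in a channel of width $L$, driven by random noise of small amplitude $\sigma$. Put $\ell=\ln(1/\sigma)$. We prove that, whatever the state of the front, a patch of size $C\ell$ is unlikely to stay nearly straight for a time $C\ell$. We deduce that in every statistically steady state with $L\ge C\ell$ the mean square curvature lies between $\ell^{-2-o(1)}$ and a constant. The mean number of cusps lies between $L\ell^{-2-o(1)}-1$ and $CL$. Arbitrarily weak noise therefore wrinkles a wide front extensively, and the density of wrinkles depends on the noise at most logarithmically.

## I. INTRODUCTION

The Michelson–Sivashinsky equation [3] has a steady solution with one giant cusp [4], and this solution is linearly stable [5]. Simulations in wide channels nevertheless show many side cusps. Kupervasser, Olami, Galanti and Procaccia [1], continuing Ref. [2], attributed them to noise. In the units used below, their barrier-crossing estimate says that side cusps appear when $\sigma^2\gtrsim L^{-7}$. Their number then grows like $(\sigma^2L^7)^{1/5}$, and saturates at order $L$ when $\sigma\sim1/L$. Beyond saturation the simulations of Ref. [1] show a very weak dependence on the noise, fitted by an exponent $0.03$. Explaining this weakness was one of the two problems posed there.

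Other work points to a logarithmic law. Joulin [6] argued that a curved flame amplifies disturbances by a factor exponential in its size, and Karlin [7] computed this amplification. Cambray and Joulin [8] found an equilibrium spacing of crests, at which creation by noise balances merging. The creation of poles by noise was modelled in Ref. [9]. These results are formal or numerical. For the unforced equation, Ref. [10] proves the existence of an attractor and an upper bound on the number of oscillations. We know of no rigorous lower bound on the number of cusps that weak random noise sustains.

We prove such a bound, uniformly in the width. The proof does not assume that the front is close to the giant cusp or to any other pole solution.

Several tools are borrowed. The third-moment identity is due to Goldman, Josien and Otto [11], and the narrow-band decomposition follows Otto [12]. Integrating unstable modes backward in time follows Duchon and Robert [13]. Our nested-domain estimates adapt Morrey's proof of analyticity [14] to spectra that cluster at multiples of a neutral wavenumber, a structure studied by Eckhaus [15].

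## II. EQUATIONS OF MOTION AND NOISE IN THE CHANNEL GEOMETRY

We measure lengths and times in units of the parameter $\nu$ of Ref. [1]. The slope $u$ of the front is $L$-periodic, has zero mean, and obeys
$$du=(uu_x+u_{xx}+\Lambda u)\,dt+\sigma\,dW. \tag{1}$$
Here $\Lambda$ is the Fourier multiplier $|k|$, so the linear growth rate is $\omega(k)=|k|-k^2$. The noise is
$$W=L^{-1/2}\sum_{k\in(2\pi/L)\mathbb Z}\sqrt{q(k)}\,B_k(t)\,e^{ikx}. \tag{2}$$
The $B_k$ are standard complex Brownian motions, independent except that $B_{-k}=\bar B_k$. The spectrum $q$ is even, with $0\le q\le1$ and $q(0)=0$. We assume that $q\ge q_0>0$ for $\frac14\le|k|\le\frac34$, and that $q=0$ for $|k|>1/\sigma$.

This includes the white noise of Ref. [1], cut off at the grid scale as in its simulations. If $f$ and $L_0$ are the noise strength and size parameter used there, then $L=2\pi L_0/\nu$ and $\sigma^2=2\pi f/L_0^2$.

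As for the stochastic Burgers equation [16], solutions are global and define a Feller process. They are smooth in $x$ at positive times. Throughout, $\sigma$ is below a threshold that depends only on $q_0$. Positive constants $c,C$ also depend only on $q_0$.

### A. General properties of the steady state

By a *steady state* we mean a solution whose law is invariant under shifts of $x$ and $t$ and has finite mean square curvature
$$\varepsilon=\langle u_x^2\rangle .$$
Brackets denote expectation. Let $S_n(r)=\langle|u(x+r)-u(x)|^n\rangle$. We need five facts.

1. Itô's formula for $u^2/2$ gives
$$\varepsilon=\varepsilon_++\varepsilon_0,\qquad \varepsilon_+=\langle u\Lambda u\rangle,\qquad \varepsilon_0=\frac{\sigma^2}{2L}\sum_kq(k)\le\sigma. \tag{3}$$

2. Fourier expansion gives
$$\varepsilon_+=\frac1\pi\int_0^\infty\frac{S_2(r)}{r^2}\,dr,\qquad S_2(r)\le\varepsilon\min(r^2,2|r|). \tag{4}$$

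3. The third moment satisfies
$$S_3(r)\le48\,\varepsilon|r|. \tag{5}$$
To see this, let $w=u(x+r)-u(x)$ and apply Itô's formula to $\frac12|w|w$. By the identity of Ref. [11], the nonlinear term averages to $\frac16S_3'(r)$. Hence
$$\tfrac16|S_3'|\le|\langle|w|w_{xx}\rangle|+|\langle|w|\Lambda w\rangle|+4\varepsilon_0 .$$
The first term is at most $\langle w_x^2\rangle\le4\varepsilon$. By the integral formula in (4), replacing $w$ by $|w|$ does not increase $\langle w\Lambda w\rangle$. The second term is therefore at most $\langle w\Lambda w\rangle\le4\varepsilon_+$. With (3) this proves (5).

4. In the integral (4), use $S_2\le\varepsilon r^2$ for $r\le1$ and $S_2\le S_3^{2/3}$ for $r\ge r_1\ge1$. Then
$$\frac\varepsilon2\le\varepsilon_0+\frac1\pi\int_1^{r_1}\frac{S_2(r)}{r^2}\,dr+C\varepsilon^{2/3}r_1^{-1/3}. \tag{6}$$
The choice $r_1=1$ shows that $\varepsilon\le C$.

5. Steady states exist. Start from a flat front and average over $0\le t\le t_1$. Items 1–4 remain valid with $\varepsilon$ replaced by $t_1^{-1}\big[\frac12\langle u(t_1)^2\rangle+\int_0^{t_1}\langle u_x^2\rangle dt\big]$. This quantity is thus bounded, and the Krylov–Bogoliubov argument applies.

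## III. WRINKLING OF THE FLAME FRONT BY WEAK NOISE

### A. Results

We first say what a nearly straight patch is. A patch of slope $p$ drifts sideways with velocity $-p$, so we put
$$v(x,t)=u(x-pt,t)-p .$$
This function solves (1) with a noise of the same law. Write $z=(x,t)$, $|z|=\max(|x|,|t|)$ and $Q_r=\{|z|\le r\}$. On the time interval $|t|\le4R$ define
$$T(t)=\int_{\mathbb R}\frac{|v(x,t)|}{(|x|+R)^2}\,dx,$$
$$\|v\|_*=\|v\|_{L^2(Q_{4R})}+\|v\|_{L^3(Q_{4R})}+R\|T\|_{L^1}+R^{2/3}\|T\|_{L^{3/2}}. \tag{7}$$
The terms with $T$ measure the influence of the distant front through $\Lambda$. For example, $|v|\le c\eta R^{-1}(1+|x|/R)^{1/2}$ implies $\|v\|_*\le\eta$.

**Theorem 1.** There is a constant $C_0$ with the following property. Let $R\ge C_0\ell$ and $L\ge10R$. For every $p$, every $\eta>0$ and every state of the front at $t=-4R$,
$$\mathbb P(\|v\|_*\le\eta)\le C\,(\eta^{2/3}\ln R+\sigma). \tag{8}$$

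The time scale $\ell$ cannot be shortened. Since $\omega\le\frac14$, a front that starts flat has $\langle u^2\rangle\le4\varepsilon_0e^{t/2}\le4\sqrt\sigma$ for $t\le\ell$.

**Theorem 2.** If $L\ge10C_0\ell$, every steady state satisfies
$$\frac{c}{\ell^2(\ln\ell)^{12}}\le\varepsilon\le C. \tag{9}$$

As in Ref. [1], we count cusps on the real front. We use a threshold $\theta$ to exclude ripples at the level of the noise. Let $N_\theta$ be the largest $n$ for which there are points $a_1<b_1<\dots<a_n<b_n<a_{n+1}=a_1+L$ with
$$u(b_i)-u(a_i)\ge\theta,\qquad u(b_i)-u(a_{i+1})\ge\theta .$$
If the slope has one maximum and one minimum per period, then $N_\theta\le1$, however deep the cusp is.

**Theorem 3.** Under the hypothesis of Theorem 2, let $\theta=c_1\sqrt\varepsilon$, where $c_1$ is a small absolute constant. Then $\theta\ge c\,\ell^{-1}(\ln\ell)^{-6}$, and
$$\frac{cL}{\ell^2(\ln\ell)^{21}}-1\le\langle N_\theta\rangle\le CL. \tag{10}$$

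These bounds compare with Ref. [1] as follows.

1. At fixed $\sigma$ and large $L$, the number of cusps is of exact order $L$.
2. If $\sigma=L^{-A}$, it is at least $L(\ln L)^{-2-o(1)}$ for every $A>0$. This includes $A>7/2$, where Ref. [1] predicts a bare giant cusp.
3. For $L\ge\ell^3$, neither $\varepsilon$ nor the density of cusps can vanish like a positive power of the noise, however small the exponent.

### B. Instability of a nearly straight patch

The idea behind Theorem 1 is that an unstable mode which stays small is determined by its *future* forcing. The present state, however, is independent of the future noise. To use this we must show that the rest of the front forces the modes near $k=\frac12$ much more weakly than the noise does.

#### 1. The Green function

Define $K(x,t)$ on the whole plane by
$$\hat K(k,t)=e^{\omega(k)t}\,(\mathbf 1_{t>0}-\mathbf 1_{|k|<1}).$$
It is a fundamental solution of $\mathcal L=\partial_t-\Lambda-\partial_x^2$. It carries stable modes forward in time and unstable modes backward. Let
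$$\Delta f(x)=f(x+\pi)-f(x-\pi).$$
The symbol $2i\sin\pi k$ of $\Delta$ vanishes at the neutral wavenumbers $0,\pm1$ and at their harmonics. For $a=0,1$ we claim that
$$|\Delta^m\partial_x^aK|\le C^{m+1}m!\,|z|^{-m-1}\qquad(|z|\ge2\pi(m+1)), \tag{11}$$
$$|\partial_x^aK|\le C(|x|+|t|^{1/2})^{-1-a}\qquad(|z|\le2\pi). \tag{12}$$

By parity take $x\ge0$. The Fourier integral is the real part of an integral over $k>0$, where $\omega=k-k^2$ is entire. For $t>0$, move the contour $[1,\infty)$ to the ray $k=1+se^{i\pi/6}$. For $t<0$, move $[0,1]$ to the two segments $k=se^{i\pi/6}$ and $k=1-se^{-i\pi/6}$, which meet above $\frac12$. On all three contours
$$|e^{ikx+\omega t}|\le e^{-s(x+|t|)/2},\qquad|2\sin\pi k|\le2\pi s\,e^{\pi s/2}.$$
Integration over $s$ gives (11). On the ray there is a further factor $e^{-s^2t/2}$, and the segments have bounded length. This gives (12).

Let $Y=L^2\cap L^3$ and $Y'=L^1\cap L^{3/2}$, with the sum norms. Call a kernel $H$ *admissible* if it is bounded by $C(|x|+|t|^{1/2})^{-2}$ for $|z|\le1$ and by $C/|z|$ elsewhere. Both $K$ and $K_x$ are admissible. For admissible $H$,
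$$\|H*f\|_{Y(Q_{3R})}\le\begin{cases}C\sqrt{\ln R}\,\|f\|_{Y'},&\operatorname{supp}f\subset Q_{3R},\\[2pt] CR\,\|f\|_{L^2},&\operatorname{supp}f\subset\{|t|\le3R\}.\end{cases} \tag{13}$$
This follows from Young's inequality and its weak form. The part of $H$ in $|z|\le1$ lies in $L^1$, $L^{6/5}$ and weak $L^{3/2}$. The part in $1\le|z|\le6R$ has $L^2$ and $L^3$ norms at most $C\sqrt{\ln R}$, and $L^1$ and $L^{6/5}$ norms at most $CR$. The part in $|x|>6R$, $|t|\le6R$ has bounded $L^2$ norm.

#### 2. Repeated differences

Fix a large constant $M$. For $Z=Y$, $Y'$ or $L^2$, put $a_0(f)=\|f\|_Z$ and
$$a_j(f)=\sup_{b>0}\Big(\frac bM\Big)^j\|\Delta^jf\|_{Z(Q_{R-j(b+\pi)})},\qquad |||f|||_Z=\sum_{j\ge0}a_j(f).$$
Empty squares contribute zero. From now on convolutions are restricted to $Q_{3R}$ and extended by zero.

**Lemma.** We have $|||fg|||_{Y'}\le|||f|||_Y|||g|||_Y$. If $M$ is large enough, both inequalities (13) hold for $H=K$ and $H=K_x$ with triple norms on both sides.

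*Proof.* The Leibniz rule reads
$$\Delta^j(fg)(x)=\sum_i\binom ji\,\Delta^if(x+(j-i)\pi)\,\Delta^{j-i}g(x-i\pi).$$
On $Q_{R-j(b+\pi)}$ the factor containing $f$ has norm at most $a_i(f)\,(Mi/jb)^i$, and similarly for $g$. Since $\binom ji i^i(j-i)^{j-i}\le j^j$, Hölder's inequality gives $a_j(fg)\le\sum_ia_i(f)a_{j-i}(g)$. This proves the first claim.

For the second, let $B$ be the relevant factor in (13), and fix $j\ge1$ and $b$. If $b<200$ and $M\ge800$, the trivial bound $\|\Delta^j\|\le2^j$ gives a contribution of at most $2^{-j}Ba_0(f)$.

Otherwise put $\beta=jb/(j+1)\ge100$. Let $e_m(z)$ vanish for $|z|\le(m-\frac12)\beta$, equal $1$ for $|z|\ge m\beta$, and be linear in $|z|$ in between. Define $H_0=H$ and $H_m=\Delta(e_mH_{m-1})$. Moving one difference at a time onto the kernel gives
$$H*\Delta^jf=\sum_{m=0}^{j-1}\big[(1-e_{m+1})H_m\big]*\Delta^{j-m}f+H_j*f .$$

By induction, $H_m=\Delta(e_m\Delta^{m-1}H)$ for $m\ge1$. This kernel vanishes for $|z|<m\beta/3$. From (11) and $|\Delta e_m|\le4\pi/\beta$ we obtain
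$$|H_m|\le(C/\beta)^m|z|^{-1}.$$
So $H_m$ is $(C/\beta)^m$ times an admissible kernel.

The $m$th kernel in the sum is supported in $|z|\le(m+1)\beta$. On $Q_{R-j(b+\pi)}$ that term therefore involves $\Delta^{j-m}f$ only on $Q_{R-(j-m)(\beta+\pi)}$. Using (13) and $(b/\beta)^j\le e$, we find
$$a_j(H*f)\le CB\sum_{m=0}^j\max(C/M,\tfrac12)^m\,a_{j-m}(f).$$
Take $M\ge2C$ and sum over $j$. ∎

#### 3. Comparison with a noiseless front

We may assume that $\eta^{2/3}\ln R$ is small, since otherwise (8) is trivial. Let $\chi(z)=\chi_0(x/R)\chi_0(t/R)$ be a smooth cutoff equal to $1$ on $Q_{2R}$ and supported in $Q_{3R}$. For $\tilde v=\chi v$, Eq. (1) gives
$$\mathcal L\tilde v=\tfrac12\partial_x\tilde v^2+\sigma\chi\dot W+\partial_x\big[\tfrac12(\chi-\chi^2)v^2-2\chi_xv\big]+(\chi_t+\chi_{xx})v-\tfrac12\chi_xv^2+[\chi,\Lambda]v .$$
Convolving with $K$, we obtain on $Q_{3R}$
$$\tilde v=\tfrac12K_x*\tilde v^2+\sigma\zeta+g,\qquad\zeta=K*(\chi\dot W), \tag{14}$$
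where $g$ collects the last four terms.

Suppose that $\|v\|_*\le\eta$. We claim that
$$|||g|||_Y\le C\eta\sqrt{\ln R}. \tag{15}$$
The sources other than the commutator vanish on $Q_R$, so they have $a_j=0$ for $j\ge1$. The quadratic ones have $Y'$ norm at most $C\eta^2$, and the linear ones have $L^2$ norm at most $C\eta/R$.

In the commutator, split $v$ at $|x|=4R$. The inner part gives a function of $L^2$ norm at most $C\eta/R$, because $||k|-|k'||\le|k-k'|$ and $\|\widehat{\chi_x}\|_{L^1}\le C/R$. The outer part gives a function supported in $Q_{3R}$ and bounded by $CT(t)$, so its $Y'$ norm is at most $C\eta$.

On $Q_R$ both functions have the form
$$-\frac1\pi\int\frac{(1-\chi(y,t))\,v(y,t)}{(x-y)^2}\,dy,$$
with $y$ in the corresponding part of $|y|\ge2R$. Taking $j$ derivatives in $x$ costs at most $(j+1)!\,R^{-j}$. Since $b\le R/j$, each $a_j$ is at most $(C/M)^j$ times the bound just found for $a_0$. The Lemma now gives (15).

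By the Lemma and the contraction principle, the equation
$$v_0=\tfrac12K_x*v_0^2+g$$
has a solution with $|||v_0|||_Y\le C\eta\sqrt{\ln R}$. Subtracting it from (14) gives
$$\tilde v-v_0=\tfrac12K_x*\big[(\tilde v+v_0)(\tilde v-v_0)\big]+\sigma\zeta .$$
By (13), the first term on the right has norm at most $C\eta\ln R\,\|\tilde v-v_0\|_Y$. Hence
$$\|\tilde v-v_0-\sigma\zeta\|_Y\le C\eta\ln R\;\sigma\|\zeta\|_Y. \tag{16}$$

We now filter out $v_0$. Let $n=\lfloor R/20M\rfloor$, and let $S=-\Delta^2/4$, whose symbol is $\sin^2\pi k$. Define
$$\Pi=\sum_{i=n}^{2n}\binom{2n}iS^i(1-S)^{2n-i}.$$
The symbol of $\Pi$ is a binomial tail probability. It lies in $[0,1]$, and is at least $\frac12$ for $\frac14\le|k|\le\frac34$. Moreover, $\Pi$ equals $\Delta^{2n}$ composed with a combination of shifts by at most $2\pi n$, whose coefficients have total modulus at most $1$.

Taking $j=2n$ and $b=2M$ in the definition of $a_j$ gives $\|\Pi v_0\|_{L^2(Q_{R/4})}\le4^{-n}$. This is at most $\sigma^2$ if $C_0$ is large. Put
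$$\xi=\sigma^{-1}\Pi v-\Pi\zeta .$$
By (16), the event $\|v\|_*\le\eta$ implies
$$\|\xi\|_{L^2(Q_{R/4})}\le C\eta\ln R\,\|\zeta\|_Y+\sigma. \tag{17}$$

#### 4. Independence of the future noise

Fix $(x_0,t_0)\in Q_{R/4}$ and condition on the history up to $t_0$. Then $\Pi v(x_0,t_0)$ is known, while $\Pi\zeta(x_0,t_0)$ is Gaussian. Its variance is at least the contribution of the noise in $t_0\le t\le t_0+1$.

For $-1\le t<0$, the Fourier transform of $\Pi K(\cdot,t)$ has modulus at least $\frac12e^{-1/4}$ on $\frac14\le|k|\le\frac34$. The cutoff $\chi$ changes this transform by at most
$$\int_{|x|\ge R}|\Pi K|\,dx\le C(Cn/R)^{2n},$$
by (11). This is negligible for large $M$. Since $q\ge q_0$ on this band, the variance is at least $c$. Therefore
$$\mathbb P(|\xi(x_0,t_0)|\le\lambda)\le C\lambda\qquad\text{for all }\lambda>0 .$$
If $\|\xi\|_{L^2(Q_{R/4})}\le\lambda R$, then $|\xi|\le3\lambda$ on at least half of the square. Markov's inequality gives
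$$\mathbb P\big(\|\xi\|_{L^2(Q_{R/4})}\le\lambda R\big)\le C\lambda. \tag{18}$$

By (11), (12) and Parseval's identity, the Gaussian field $\zeta$ has variance at most $C\ln R$ at each point. Hence $\langle\|\zeta\|_Y^2\rangle\le CR^2\ln R$. Outside an event of probability $C/A^2$ we thus have $\|\zeta\|_Y\le AR\sqrt{\ln R}$. Combining this with (17) and (18),
$$\mathbb P(\|v\|_*\le\eta)\le C\big[A\eta(\ln R)^{3/2}+\sigma+A^{-2}\big].$$
The choice $A^{-3}=\eta(\ln R)^{3/2}$ proves Theorem 1.

### C. The noisy steady state

The upper bound in Theorem 2 is item 4 of Sec. II A. For the lower bound, set $R=C_0\ell$ and suppose that
$$\varepsilon\le R^{-2}(\ln R)^{-12}. \tag{19}$$
We show that patches would then often stay nearly straight, contrary to Theorem 1.

#### 1. The long waves

Let $\vartheta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ beyond $1+\alpha$. Here $\alpha$ is a small absolute constant. For $0<\kappa\le\frac12$ let $u_\kappa=\varphi_\kappa*u$, where $\hat\varphi_\kappa$ vanishes for $k<0$ and equals $\vartheta(k/\kappa)-\vartheta((1+\alpha)k/\kappa)$ for $k\ge0$. We claim that
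$$\langle|u_\kappa|\rangle\le C\varepsilon/\kappa. \tag{20}$$

The spectrum of $u_\kappa$ lies within $\alpha\kappa$ of $\kappa$. On that band $\omega(k)-\omega(\kappa)$ agrees with a multiplier whose kernel has $L^1$ norm at most $C\alpha\kappa$, with $C$ independent of $\alpha$. Fix $\alpha$ so that this norm is at most $\kappa/4$. The linear term in the equation for $u_\kappa$ is then $\omega(\kappa)u_\kappa$, where $\omega(\kappa)\ge\kappa/2$, plus an error of mean modulus at most $\frac\kappa4\langle|u_\kappa|\rangle$.

Let $\bar u$ be a mollification of $u$ at scale $1/\kappa$. The nonlinear term is
$$\bar u\,\partial_xu_\kappa+\tfrac12\int\varphi_\kappa'(y)\,[u(x-y)-\bar u(x)]^2\,dy .$$
By (4) the integral has mean modulus at most $C\varepsilon$.

Apply Itô's formula to $(|u_\kappa|^2+\delta)^{1/2}$, use stationarity, and let $\delta\to0$. The Itô correction is nonnegative, by convexity, and can be dropped. After an integration by parts we find
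$$\tfrac\kappa4\langle|u_\kappa|\rangle\le C\varepsilon+|\langle\bar u_x|u_\kappa|\rangle| .$$
Since $\langle\bar u_x^2\rangle\le C\kappa\varepsilon_+$ and $\langle|u_\kappa|^2\rangle\le C\varepsilon_+/\kappa$, this proves (20).

Let $U$ be the long-wave part of $u$, defined by the multiplier $\vartheta(2|k|)$ with kernel $\rho$. It is twice the real part of the sum of the $u_\kappa$ over $\kappa=\frac12(1+\alpha)^{-j}$, $j\ge0$. By Bernstein's inequality, (20) and the bound on $\langle|u_\kappa|^2\rangle$, each band contributes at most $C\min(\varepsilon,\sqrt{\kappa\varepsilon})$ to the mean moduli of $U_x$, $U_{xx}$ and $\Lambda U$. The equation for $U$ is
$$dU=(UU_x+F)\,dt+\sigma\rho*dW,$$
$$F=U_{xx}+\Lambda U+\tfrac12\int\rho'(y)\,[u(x-y)-U(x)]^2\,dy .$$
Summing over the bands and using (4) and (5), we obtain
$$\langle|U_x|+|F|\rangle\le C\varepsilon\ln(1/\varepsilon),\qquad\langle|u-U|^2+|u-U|^3\rangle\le C\varepsilon. \tag{21}$$

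#### 2. Following a patch

Let $\bar U(x,t)$ be the mean of $U$ over $[x-4R,x+4R]$. Define the stationary fields
$$T_0=\int\frac{|u(x+y)-\bar U(x)|}{(|y|+R)^2}\,dy,$$
$$G=RT_0+RT_0^{3/2}+\int_{x-5R}^{x+5R}\Big[|F|+|U_x|+U_x^2+|u-U|^2+|u-U|^3+\frac{(U-\bar U(x))^2}R\Big].$$

By (4), $u(x+y)-\bar U(x)$ has mean square at most $C\varepsilon(|y|+R)$. By (21), its mean modulus is at most $C\sqrt\varepsilon+C(|y|+R)\,\varepsilon\ln(1/\varepsilon)$. The first bound gives $\langle T_0^2\rangle\le C\varepsilon/R$. Using the first bound for $|y|>1/\varepsilon$ and the second elsewhere gives
$$\langle T_0\rangle\le C\sqrt\varepsilon/R+C\varepsilon\ln^2(1/\varepsilon).$$
Hence, by (19),
$$R\langle G\rangle\le C\big[R^2\varepsilon\ln^2(1/\varepsilon)+R\sqrt\varepsilon+R^{5/4}\varepsilon^{3/4}\big]\le C(\ln R)^{-6}. \tag{22}$$

Put $\gamma=(\ln R)^{-5}$. Let $0\le\psi\le1$ equal $1$ on $[-4R,4R]$, vanish outside $[-5R,5R]$, and satisfy $|\psi'|\le C/R$. For each deterministic slope $p$ define
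$$V(x,t)=U(x-pt,t)-p,\qquad J_p(t)=\int\psi\sqrt{V^2+\sigma^2}\,dx .$$
If $J_p(t)\le2\gamma$, then $|\bar U(-pt,t)-p|\le\gamma/4R$. Consider the events
$$A_p=\{J_p(-4R)\le\gamma\},\qquad B_p=\Big\{\int_{-4R}^{4R}\mathbf 1_{J_p\le2\gamma}\,G(-pt,t)\,dt>c_2\gamma\Big\},$$
where $c_2$ is a small constant.

For each fixed $p$ and $t$, homogeneity lets us move the point $(-pt,t)$ to the origin. There the slopes with $J_p\le2\gamma$ lie in an interval of length $\gamma/2R$. Markov's inequality therefore gives
$$\int\mathbb P(B_p)\,dp\le C\langle G\rangle. \tag{23}$$
By (19) and (21), $\int\psi|U-\bar U(0)|\,dx\le\gamma/4$ with probability at least $\frac12$. In that case $J_p\le\gamma$ for all $p$ within $\gamma/40R$ of $\bar U(0)$. Thus
$$\int\mathbb P(A_p)\,dp\ge c\gamma/R. \tag{24}$$

We next follow $J_p$ in time. The term $VV_x$ contributes the integral of $\psi$ times the $x$-derivative of a function bounded by $V^2/2$. So, as long as $J_p\le2\gamma$,
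$$dJ_p\le C\big(G+\gamma^2R^{-2}+\sigma R\big)\,dt+d\mathcal M .$$
The martingale $\mathcal M$ has total quadratic variation at most $C\sigma^2R^2$. Given the past at $t=-4R$, it exceeds $\gamma/4$ with probability at most $\frac14$. If it does not, and $A_p\setminus B_p$ occurs, then $J_p$ never reaches $2\gamma$, provided $c_2$ is small. In that case $\int G\,dt\le\gamma$.

We check that the patch is then nearly straight. On $Q_{4R}$,
$$\sup_t\int|V|\,dx\le2\gamma,\qquad\int\sup_x|V|\,dt\le3\gamma,\qquad\|V_x\|_{L^2}^2\le\gamma .$$
The first two bounds give $\|V\|_{L^2}^2\le6\gamma^2$. The inequality $\sup_xV^2\le\frac1{8R}\int V^2+2\int|VV_x|$ then gives $\|V\|_{L^3}^3\le C\gamma^{5/2}$. The remainder $v-V$ is $u-U$ in the moving frame, and its $L^2$ and $L^3$ norms are at most $\gamma^{1/3}$. Finally, $T\le T_0+C\gamma/R^2$. Altogether $\|v\|_*\le C\gamma^{1/3}$.

By Theorem 1, this has conditional probability at most $C(\gamma^{2/9}\ln R+\sigma)\le\frac14$. Therefore
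$$\mathbb P(A_p)\le\mathbb P(B_p)+\tfrac12\mathbb P(A_p).$$
Integrating over $p$ and using (23) and (24), we get $R\langle G\rangle\ge c(\ln R)^{-5}$. This contradicts (22) for small $\sigma$, and Theorem 2 is proved.

### D. Calculation of the number of cusps

The upper bound in Theorem 3 follows from $2\theta N_\theta\le\int_0^L|u_x|\,dx$. For the lower bound we must exclude that a few large cusps account for all of $\varepsilon$.

Start at a global minimum of $u$. Move to the right until $u$ has dropped by $\theta$ from its running maximum, and cut at that maximum. Continue from the cut until $u$ has risen by $\theta$ from its running minimum, and cut at that minimum. Repeat until the period is exhausted.

This produces at most $2\max(N_\theta,1)$ cuts per period. Between consecutive cuts, $u$ either never drops by more than $\theta$ or never rises by more than $\theta$. The mean density $\mu$ of cuts satisfies $\mu\le2(1+\langle N_\theta\rangle)/L$.

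Fix $r\ge1$, and let $n=2^J$ be the least power of $2$ above $\ell^3$. Sample $u$ at the points $x_0+ir$, $0\le i\le n$, with $x_0$ uniform over a period. Let $m$ be the number of cuts in this window, so that $\langle m\rangle=\mu nr$. Let $\mathcal V$ be the largest sum of cubed absolute increments of $u$ over nonoverlapping intervals with sampled endpoints.

Every such interval is a union of dyadic intervals, at most two from each of the $J+1$ generations. By (5), the cubed increments in one generation have total mean at most $48\varepsilon nr$. Minkowski's inequality therefore gives
$$\langle\mathcal V\rangle\le CJ^3\varepsilon nr. \tag{25}$$

At most $m$ steps of the sampled sequence contain a cut. The others form at most $m+1$ blocks, each lying between consecutive cuts. In a block without drops larger than $\theta$, the sequence equals its running maximum minus a remainder in $[0,\theta]$. The sum of its squared steps is thus at most twice the squared rise of the running maximum, plus $2\theta^2$ per step. That rise is a single increment of $u$ inside the block. The other blocks are treated symmetrically.

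By Hölder's inequality, the sum of all squared steps is at most
$$2(2m+1)^{1/3}\mathcal V^{2/3}+2n\theta^2 .$$
Averaging, and using Hölder's inequality again with (25), we find
$$S_2(r)\le2\theta^2+Cr(\ln\ell)^2(\mu+\ell^{-3})^{1/3}\varepsilon^{2/3}.$$
Insert this in (6) with $r_1=\ell^3$:
$$\frac\varepsilon2\le\varepsilon_0+\theta^2+C(\ln\ell)^3(\mu+\ell^{-3})^{1/3}\varepsilon^{2/3}.$$
By (3), (9) and the choice of $\theta$, the first two terms on the right sum to at most $\varepsilon/4$. Hence $\mu+\ell^{-3}\ge c\varepsilon(\ln\ell)^{-9}$. By (9) the term $\ell^{-3}$ is negligible, so $\mu\ge c\,\ell^{-2}(\ln\ell)^{-21}$. This proves Theorem 3.

## IV. SUMMARY AND CONCLUSIONS

We have proved two statements. First, noise of amplitude $\sigma$ disturbs a nearly straight patch within a time of order $\ln(1/\sigma)$, regardless of what the rest of the front does. Second, in a wide channel every steady state carries a number of cusps proportional to the width, up to a factor $[\ln(1/\sigma)]^{2+o(1)}$.

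This establishes the claim of Ref. [1] that noise cannot be neglected in large systems, and it does so far below the power-law threshold proposed there. It also shows that the dependence on the noise must be weak. As an illustration only, a density proportional to $1/\ell$ has the apparent exponent $1/2\ell$ in $f$. For $f^{1/2}=9\times10^{-6}$ and $L_0=80$, values that appear in Ref. [1], this is about $0.03$.

The bounds leave three gaps.

1. The arguments of Refs. [6–8] suggest a density of order $\ell^{-1}$, which lies between our bounds. Our count says nothing in the range $\ell\lesssim L\lesssim\ell^2$.
2. The cusps we count have slope jumps of at least $\ell^{-1-o(1)}$. This is far above the noise level, but we have not shown that the jumps are of order one, and we have not located the corresponding complex poles.
3. We have not determined how the mean velocity grows with $L$.
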